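\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\def\I{\mathcal{I}}
\def\U{\mathcal{U}}
\def\W{\mathcal{W}}
\def\Nb{\mathcal{N}}
\def\cont{\mathfrak{c}}
\def\Cl{\operatorname{Cl}}
\def\Int{\operatorname{Int}}
\def\Em{\textsc{Empty}}
\def\Ne{\textsc{Nonempty}}

\begin{document}

\title[Completeness properties in topological groups]
{Completeness properties in topological groups:\\ where they coincide and where they do not}
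\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Choquet topological group is strong Choquet, which solves a problem of Banakh and Hryniv. We then compare the Choquet property with the twelve completeness and compactness properties studied by Dorantes-Aldama and Shakhmatov, Oxtoby's pseudocompleteness among them. All these properties turn out to be equivalent in $\omega$-narrow groups, in feathered groups, and in dense subgroups of products of such groups. In particular, a Choquet group of this kind has a base in which every decreasing sequence has non-empty intersection. An arbitrary group $G$ is Choquet if and only if its product with a large Cantor cube has all twelve properties.

The compact factor cannot be omitted. We construct in ZFC a Raikov complete abelian Choquet group having none of the twelve properties, and an Oxtoby complete abelian group which is not Telg\'arsky complete.
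\end{abstract}

\maketitle

{\em Spaces are assumed to be Tychonoff, and topological groups to be Hausdorff.\/}

We write $\N$ for the set of non-negative integers, $\Z$ for the group of integers and $\cont$ for the cardinality of the continuum. If $G$ is a topological group with identity $e$, then $\Nb=\Nb(G)$ is the family of open neighbourhoods of $e$, $\chi(G)$ is the least size of a base at $e$, and $\varrho G$ is the Raikov completion of $G$. The projection of a product $\prod_{i\in I}H_i$ onto $H_J=\prod_{i\in J}H_i$ is denoted by $\pi_J$. Basic facts about topological groups can be found in \cite{AT}.

\section{Introduction}

There are two classical ways to strengthen the Baire property so that it becomes productive. The first is to ask for special families of sets in which nested sequences have common points. It goes back to Oxtoby \cite{O} and was varied by Todd \cite{T}, Telg\'arsky \cite{Te} and others. The second is to ask for a winning strategy in an infinite game, as was done by Choquet \cite{Ch} and White \cite{W}. A special family yields a strategy which needs no record of earlier moves. Debs \cite{De} showed that a space may have a winning strategy without having one of this kind, so the two approaches differ for general spaces.

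Dorantes-Aldama and Shakhmatov \cite{DS} arranged the properties of the first kind into a system of twelve, and discovered that group structure makes many of them equivalent. They proved this for metric groups, for precompact groups and for dense subgroups of products of separable metric groups, with a different list of properties in each case. They asked whether the lists can be completed, and what survives in wider classes, notably in $\omega$-narrow groups and in subgroups of locally compact groups \cite[Questions 11.2--11.6]{DS}.

On the side of games, Banakh and Hryniv \cite{BH} proved that a group is Choquet precisely when it is $G_\delta$-dense in its Raikov completion and this completion is Choquet. They left open the following

\begin{problem}[\cite{BH}]\label{problem}
Is every Choquet topological group strong Choquet?
\end{problem}

Both lines of research lead to the same question: {\em is there essentially one notion of countable completeness for topological groups?\/} We show that the answer has three parts. The two games are equivalent in every group. They are equivalent to all twelve properties under an order-theoretic condition on the neighbourhoods of the identity, and this covers all classes of groups mentioned above. For groups in general the answer is negative: the games differ from the twelve properties, and the twelve are not all equivalent to each other.

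Section \ref{sec:def} contains the definitions, and Section \ref{sec:main} the statements of our results. They are applied to function spaces in Section \ref{sec:Cp}. Problem \ref{problem} is solved in Section \ref{sec:models}. The central construction is carried out in Section \ref{sec:bases}, where a winning strategy is turned into a countably compact base. In Section \ref{sec:OIF} we verify the hypothesis of this construction for various classes of groups. The counterexamples occupy Section \ref{sec:examples}, and Section \ref{sec:questions} lists what remains open.

Several ideas are borrowed. Bases in which each set has finitely many supersets were used by Dorais and Mummert \cite{DM} to obtain stationary strategies. Multiplication by a large cube is a standard way to produce such bases; see \cite{OIF}. Lemma \ref{lem:chain} adapts the use of chains of elementary submodels in the work of Milovich \cite{Mi} on compact spaces. Section \ref{sec:examples} follows Debs \cite{De} in hiding one obligation of a player among countably many others, and Lemma \ref{lem:ideal} is a version of Shelah's strong black box \cite[Chapter XIII]{EM}, for which we give a direct proof.

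\section{Completeness properties and games}\label{sec:def}

We follow the terminology of \cite{DS}. A {\em pseudobase\/} of a space $X$ is a family of sets with non-empty interiors such that each non-empty open set includes one of them. Members of a base are taken to be non-empty. A sequence of sets $B_n$ is {\em nested\/} if $\Cl B_{n+1}\subseteq\Int B_n$ for all $n$.

\begin{definition}
\begin{itemize}
\item[(i)] A sequence of pseudobases $\B_n$ is {\em complete\/} if every nested sequence of sets $B_n\in\B_n$ has a common point.
\item[(ii)] A family of sets is {\em countably compact\/} if every decreasing sequence of its members has a common point.
\end{itemize}
\end{definition}

\begin{definition}\label{def:twelve}
Attach the name {\em Todd\/} to arbitrary pseudobases, {\em Oxtoby\/} to pseudobases of open sets, {\em S\'anchez-Okunev\/} to pseudobases of zero-sets, and {\em Telg\'arsky\/} to bases. If N is one of these names, then a space is called:
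\begin{itemize}
\item[(i)] {\em N complete\/} if it has a complete sequence of pseudobases of type N;
\item[(ii)] {\em strongly N complete\/} if this sequence can be chosen constant;
\item[(iii)] {\em N countably compact\/} if it has a countably compact pseudobase of type N.
\end{itemize}
We refer to these as {\em the twelve properties}.
\end{definition}

In the {\em Choquet game\/} on $X$, the players \Em\ (he) and \Ne\ (she) take turns choosing non-empty open sets $O_0\supseteq V_0\supseteq O_1\supseteq V_1\supseteq\cdots$. She wins if these sets have a common point. In the {\em strong Choquet game\/} he also names a point $x_n\in O_n$, and $V_n$ must contain it. The space $X$ is {\em (strong) Choquet\/} if she has a winning strategy in the (strong) Choquet game. Products and open continuous images of Choquet spaces are Choquet, and so is a space with a dense Choquet subspace \cite{W}. A strategy is {\em Markov\/} if $V_n$ depends only on $O_n$ and $n$.

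\begin{proposition}\label{prop:trivial}
\begin{itemize}
\item[(i)] A space with a countably compact base and a countably compact pseudobase of zero-sets has all twelve properties.
\item[(ii)] If a space has one of the twelve properties, then \Ne\ has a winning Markov strategy in the Choquet game on it.
\end{itemize}
\end{proposition}

\begin{proof}
Item (i) holds because nested sequences decrease. For the same reason, each of the twelve properties provides a complete sequence of pseudobases $\B_n$. In round $n$, let \Ne\ choose $B_n\in\B_n$ with $\Cl B_n\subseteq O_n$ and play $\Int B_n$. The sets $B_n$ are nested, so she wins.
\end{proof}

The condition which makes these implications reversible is the following one.

\begin{definition}
A topological group is {\em OIF\/} (open-in-finite) if it has a base $\U\subseteq\Nb$ at the identity such that each member of $\Nb$ is contained in only finitely many members of $\U$.
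\end{definition}

By Lemma \ref{lem:global}, this agrees with the notion of an OIF space from \cite{OIF}. In the language of \cite{Mi}, it says that the local Noetherian type is $\omega$.

A group is {\em $\omega$-narrow\/} ($\omega$-bounded in \cite{DS}) if it is covered by countably many translates of each member of $\Nb$. By Guran's theorem \cite{Gu}, these are exactly the subgroups of products of second countable groups. Precompact, Lindel\"of, c.c.c.\ and $\mathbb{R}$-factorizable groups are $\omega$-narrow. A group is {\em feathered\/} if it contains a non-empty compact set with a countable base of neighbourhoods. Metrizable, locally compact and \v{C}ech-complete groups are feathered.

\section{Main results}\label{sec:main}

We begin with the solution of Problem \ref{problem}.

\begin{theorem}\label{thm:strong}
Every Choquet topological group is strong Choquet.
\end{theorem}

The group structure matters here. A metric space is Choquet as soon as it has a dense completely metrizable subspace, but it is strong Choquet only if it is completely metrizable \cite[Section 8]{Ke}.

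\begin{theorem}\label{thm:OIF}
For an OIF group $G$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $G$ is Choquet;
\item[(ii)] $G$ is strong Choquet;
\item[(iii)] $G$ has at least one of the twelve properties;
\item[(iv)] $G$ has all twelve properties;
\item[(v)] $G$ has a countably compact base of cozero-sets and a countably compact pseudobase of zero-sets.
\end{itemize}
\end{theorem}

In a large class of groups, the Choquet property itself implies the hypothesis of this theorem.

\begin{theorem}\label{thm:classes}
Let $G$ be a dense subgroup of a product of groups each of which is $\omega$-narrow or feathered. If $G$ is Choquet, then it is OIF. Consequently, conditions {\rm(i)--(v)} of Theorem \ref{thm:OIF} are equivalent for $G$.
\end{theorem}

This applies to all $\omega$-narrow groups and to all subgroups of locally compact groups. It therefore settles Questions 11.5 and 11.6 of \cite{DS} as far as the twelve properties are concerned. It also shows that all twelve belong on each of the lists in \cite[Theorems 4.2, 4.4 and 4.6]{DS}.

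\begin{corollary}
Every \v{C}ech-complete group and every locally pseudocompact group has a countably compact base.
\end{corollary}

Indeed, these groups are Choquet and have feathered Raikov completions. The corollary answers Questions 11.2 and 11.3(ii) of \cite{DS}, and Question 11.4 in the case of groups. In particular, zero-dimensionality is superfluous in \cite[Corollary 4.5]{DS}.

The next theorem tells when the equivalent conditions hold. A {\em club\/} of countable subsets of $I$ is a cofinal family closed under unions of increasing sequences.

\begin{theorem}\label{thm:char}
Let $G$ be a subgroup of a product $\prod_{i\in I}H_i$ of metrizable groups.
\begin{itemize}
\item[(a)] If all $H_i$ are second countable, then $G$ is Choquet if and only if $\pi_J(G)$ is Polish for all $J$ in some club of countable subsets of $I$.
\item[(b)] If $G$ is dense in the product, then $G$ is Choquet if and only if all $H_i$ are \v{C}ech-complete and $\pi_J(G)=H_J$ for every countable $J\subseteq I$.
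\end{itemize}
\end{theorem}

Item (b) can also be deduced from \cite{BH}.

\begin{remark}
By item (a), an $\omega$-narrow Choquet group is {\em Polish factorizable\/} in the sense of \cite{DS}: each continuous homomorphism to a separable metric group factors through a continuous homomorphism onto a Polish group. The converse fails. Let $G$ be the direct sum of $\omega_1$ copies of $\Z/2\Z$, with the subgroups $G_\alpha=\{x:x{\restriction}\alpha=0\}$, $\alpha<\omega_1$, as a base at zero. A continuous homomorphism from $G$ to a metric group factors through some countable discrete group $G/G_\alpha$. However, for limit $\delta$ the image of $G$ in $\prod_{\alpha<\delta}G/G_\alpha$ is countable and non-discrete, so $G$ is not Choquet.
\end{remark}

Up to a compact factor, no assumption on the group is needed.

\begin{theorem}\label{thm:stable}
Let $G$ be a topological group and let $\kappa\ge\chi(G)$ be an infinite cardinal. Then $G$ is Choquet if and only if $G\times(\Z/2\Z)^\kappa$ has one, and then all, of the twelve properties.
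\end{theorem}

Our last theorem shows that some assumption in Theorem \ref{thm:OIF} is necessary.

\begin{theorem}\label{thm:examples}
There exist a Raikov complete abelian group $H$ and a completely metrizable abelian group $L$ such that:
\begin{itemize}
\item[(a)] $H$ is Choquet, but \Ne\ has no winning Markov strategy on $H$, so $H$ has none of the twelve properties;
\item[(b)] $H\times L$ has a countably compact pseudobase of clopen sets, but is not Telg\'arsky complete.
\end{itemize}
\end{theorem}

Thus $H\times L$ has exactly the nine properties which are not named after Telg\'arsky. For topological groups we now have
$$
\text{Telg\'arsky complete}\ \Longrightarrow\ \text{Oxtoby complete}\ \Longrightarrow\ \text{Choquet}\ \Longleftrightarrow\ \text{strong Choquet},
$$
and neither of the first two arrows can be reversed. Theorems \ref{thm:stable} and \ref{thm:examples}(a) also show that none of the twelve properties passes to quotients by compact normal subgroups.

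\section{Applications to $C_p$-theory}\label{sec:Cp}

Let $C_p(X,G)$ be the subgroup of $G^X$ consisting of the continuous maps. In \cite[Theorem 5.2]{DS} the group $G$ is separable metric and $C_p(X,G)$ is dense in $G^X$. Either separability or density can now be dropped.

\begin{theorem}
Suppose that $G$ is $\omega$-narrow, or that $G$ is metrizable and $C_p(X,G)$ is dense in $G^X$. Then conditions {\rm(i)--(v)} of Theorem \ref{thm:OIF} are equivalent for $C_p(X,G)$.

In the second case, they hold if and only if $G$ is \v{C}ech-complete and each map from a countable subset of $X$ to $G$ extends to a continuous map on $X$.
\end{theorem}

\begin{proof}
In the first case $C_p(X,G)$ is $\omega$-narrow. So Theorem \ref{thm:classes} applies in both cases. The last statement is Theorem \ref{thm:char}(b).
\end{proof}

For the real line this contains Tkachuk's description of pseudocomplete spaces $C_p(X)$ \cite{Tk}, and adds that each of them has a countably compact base.

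\section{Countable models: Proof of Theorem \ref{thm:strong}}\label{sec:models}

Fix a topological group $G$ and a regular cardinal $\theta$ so large that $H(\theta)$ contains all objects under discussion. By a {\em model\/} we mean a countable elementary submodel of $H(\theta)$ having the topological group $G$ as an element. Every countable subset of $H(\theta)$ is contained in a model, and the union of an increasing sequence of models is a model.

Let $U\in\Nb$. Points $x,y\in G$ are {\em $U$-close\/} if $x^{-1}y\in U$ and $xy^{-1}\in U$. A set is {\em $U$-small\/} if any two of its points are $U$-close. The relations of $U$-closeness generate the two-sided uniformity of $G$.

\begin{definition}
Let $M$ be a model and let $(x_n)$ be a sequence in $G$.
\begin{itemize}
\item[(i)] The sequence is {\em $M$-Cauchy\/} if it has a $U$-small tail for every $U\in\Nb\cap M$.
\item[(ii)] A point $g\in G$ is an {\em $M$-limit\/} of $(x_n)$ if, for every $U\in\Nb\cap M$, almost all $x_n$ are $U$-close to $g$.
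\item[(iii)] $M$ is {\em complete\/} if every $M$-Cauchy sequence with terms in $G\cap M$ has an $M$-limit in $G$.
\end{itemize}
\end{definition}

Neither the sequence nor its limit is required to be an element of $M$.

\begin{lemma}\label{lem:complete}
If $G$ is Choquet, then every model is complete.
\end{lemma}

\begin{proof}
Let $M$ be a model, $\Gamma=G\cap M$ and $\Nb\cap M=\{U_n:n\in\N\}$. By elementarity, $\Gamma$ is a subgroup, and the sets $U_n\cap\Gamma$ form a base at $e$ for a Hausdorff group topology on $\Gamma$. We give $\Gamma$ this topology. If $V\in M$ is a non-empty open subset of $G$, then $V\cap\Gamma$ is a non-empty open subset of $\Gamma$, again by elementarity.

The group $P=\varrho\Gamma$ is Polish, and a sequence in $\Gamma$ is $M$-Cauchy precisely when it converges in $P$. Two sequences in $\Gamma$ with the same limit in $P$ have the same $M$-limits in $G$. Let $S$ be the set of all $y\in P$ such that the sequences in $\Gamma$ converging to $y$ have an $M$-limit. We have to show that $S=P$.

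\begin{claim}
$S$ is a subgroup of $P$.
\end{claim}

\begin{proof}
Let $(x_n)$ and $(y_n)$ be $M$-Cauchy sequences in $\Gamma$ with $M$-limits $g$ and $h$. Directly from the definition, $g^{-1}$ is an $M$-limit of $(x_n^{-1})$. Take a symmetric $V\in\Nb\cap M$, and fix $m$ such that $y_n\in y_mV$ for $n\ge m$. The neighbourhood $y_mVy_m^{-1}$ belongs to $M$, so it contains $x_n^{-1}g$ for large $n$. For large $n$, therefore,
$$
(x_ny_n)^{-1}gh=\bigl(y_n^{-1}(x_n^{-1}g)y_n\bigr)\,(y_n^{-1}h)\in V^3\cdot V.
$$
The same computation for the sequences $(y_n^{-1})$ and $(x_n^{-1})$ gives $x_ny_n(gh)^{-1}\in V^4$ for large $n$. Hence $gh$ is an $M$-limit of $(x_ny_n)$.
\end{proof}

\begin{claim}
$S$ is comeager in $P$.
\end{claim}

\begin{proof}
Consider the game in which two players choose non-empty open sets $O_0\supseteq O_0'\supseteq O_1\supseteq\cdots$ in $P$. By the Banach--Mazur theorem \cite[8.33]{Ke}, it suffices to show that the second player can force $\bigcap_nO_n\subseteq S$. Fix a compatible metric on $P$ and a winning strategy $\sigma\in M$ for \Ne\ on $G$. The second player will produce an auxiliary play $A_0\supseteq V_0\supseteq A_1\supseteq\cdots$ according to $\sigma$, with all moves in $M$ and with $O_n'\cap\Gamma\subseteq V_n$. Put $V_{-1}=G$.

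Given $O_n$, pick $x_n\in O_n\cap\Gamma\subseteq V_{n-1}$. Choose a symmetric $W_n\in\Nb\cap M$ such that
$$
W_n\subseteq U_0\cap\dots\cap U_n,\qquad x_nW_n\subseteq V_{n-1},\qquad x_nW_n\cap\Gamma\subseteq O_n.
$$
Let $A_n=x_nW_n\cap W_nx_n$, and let $V_n\in M$ be the reply of $\sigma$. Then $V_n\cap\Gamma$ is a non-empty open subset of $\Gamma$ lying in $O_n$. So the second player can choose $O_n'\subseteq O_n$ of diameter less than $2^{-n}$ with $O_n'\cap\Gamma\subseteq V_n$.

Suppose that $y\in\bigcap_nO_n$. Then $x_n\to y$ in $P$. Since $\sigma$ wins, there is $g\in\bigcap_nA_n$. This point is $W_n$-close to $x_n$ for every $n$, so it is an $M$-limit of $(x_n)$. Thus $y\in S$.
\end{proof}

For each $y\in P$ the comeager sets $S$ and $yS$ intersect, and so $y\in SS^{-1}=S$.
\end{proof}

\begin{lemma}\label{lem:converse}
Suppose that there is $a\in H(\theta)$ such that all models containing $a$ are complete. Then $G$ is strong Choquet.
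\end{lemma}

\begin{proof}
When \Em\ plays $(x_n,O_n)$, let \Ne\ choose a model $M_n$ which contains $a$, $x_n$ and $O_n$ as elements and includes her earlier models. She fixes an enumeration of $\Nb\cap M_n$. Then she takes a symmetric $W_n\in\Nb\cap M_n$ such that $x_nW_n^2\subseteq O_n$, and such that $W_n^2$ lies in the first $n$ members of each of her enumerations. She plays $V_n=x_nW_n\cap W_nx_n$.

The set $V_n$ is $W_n^2$-small and contains $x_m$ for all $m\ge n$. Hence $(x_n)$ is $M$-Cauchy for the model $M=\bigcup_nM_n$, and it has an $M$-limit $g$. For each $n$ and all large $m$ we have $g\in x_mW_n\subseteq x_nW_n^2\subseteq O_n$. So she wins.
\end{proof}

Theorem \ref{thm:strong} follows from Lemmas \ref{lem:complete} and \ref{lem:converse}.

\section{Countably compact bases: Proof of Theorem \ref{thm:OIF}}\label{sec:bases}

Call a pseudometric on $G$ {\em uniform\/} if it is uniformly continuous for the two-sided uniformity. For every $U\in\Nb$ there is a uniform pseudometric in which all sets of diameter at most $1$ are $U$-small \cite[Section 8.1]{En}. By Stone's theorem, every pseudometric space has a point-finite cover by open sets of diameter at most $1$.

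\begin{lemma}\label{lem:global}
An OIF group has a base $\C$ such that every non-empty open set is contained in only finitely many members of $\C$, and each member of $\C$ is open with respect to some uniform pseudometric.
\end{lemma}

\begin{proof}
Let $\U$ witness that $G$ is OIF. For $U\in\U$, take a point-finite cover $\C_U$ of $G$ by non-empty $U$-small sets which are open in a uniform pseudometric. If $x\in C\in\C_U$, then $C\subseteq xU$, so $\C=\bigcup_{U\in\U}\C_U$ is a base. If a non-empty open set $O$ lies in $C\in\C_U$, then $O^{-1}O\subseteq U$. This leaves finitely many possibilities for $U$, and for each of them finitely many for $C$.
\end{proof}

In view of Theorem \ref{thm:strong} and Proposition \ref{prop:trivial}, only the implication (i)$\Rightarrow$(v) of Theorem \ref{thm:OIF} needs a proof. Let $G$ be a Choquet OIF group, and let $\C$ be as in Lemma \ref{lem:global}.

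The natural plan is to shrink each $C\in\C$ until it is small enough for the models attached to all its supersets. But a shrunken set may acquire new supersets, and the process need not stop. We avoid this by adding finitely many small pieces to the shrunken set, which push it out of the unwanted supersets.

For $C\in\C$, let $\mathcal P(C)=\{C'\in\C:C'\supsetneq C\}$ and $n(C)=|\mathcal P(C)|$. Then $n(C')<n(C)$ whenever $C'\in\mathcal P(C)$. We perform the following three steps by recursion on $n(C)$. The last step attaches to $C$ a model $M_C$ and an enumeration of $\Nb\cap M_C$.

\medskip
{\em Step 1.\/} For each $C'\in\mathcal P(C)$, take the first $n(C)$ terms in the enumeration of $\Nb\cap M_{C'}$. Let $V_C$ be the intersection of all these neighbourhoods, with $V_C=G$ if there are none. Choose a uniform pseudometric $\rho_C$ in which $C$ is open and all sets of diameter at most $1$ are $V_C$-small.

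Fix a point-finite cover of $G$ by $\rho_C$-open sets of $\rho_C$-diameter at most $1$. For $k\ge1$, let $\W_{C,k}$ consist of the non-empty intersections of its members with the set $\{x:\rho_C(x,G\setminus C)>1/k\}$. (The distance to the empty set is $\infty$.) Each $\W_{C,k}$ is point-finite, and $\W_C=\bigcup_k\W_{C,k}$ covers $C$. Moreover,
\begin{equation}\label{eq:closure}
\text{the $\rho_C$-closure of each member of $\W_C$ is $V_C$-small and is contained in $C$.}
\end{equation}

\medskip
{\em Step 2.\/} We choose a non-empty finite union $T_C$ of members of $\W_C$ with two properties:
\begin{itemize}
\item[(T1)] if $C'\in\C$ and $T_C\subseteq C'$, then $C\subseteq C'$;
\item[(T2)] if $C'\in\mathcal P(C)$, $k\le n(C)$, $W\in\W_{C',k}$ and $T_C\subseteq T_{C'}\cup W$, then $C\subseteq T_{C'}\cup W$.
\end{itemize}
To do this, fix $W_0\in\W_C$ and mark finitely many points of $C$ as follows. Only finitely many $C'\in\C$ contain $W_0$. For each of them that does not contain $C$, mark a point of $C\setminus C'$. Next, for each $C'\in\mathcal P(C)$ with $C\not\subseteq T_{C'}$, mark a point $y\in C\setminus T_{C'}$. Only finitely many $W\in\bigcup_{k\le n(C)}\W_{C',k}$ contain $y$. For each of them with $C\not\subseteq T_{C'}\cup W$, mark a point of $C\setminus(T_{C'}\cup W)$.

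Let $T_C$ be the union of $W_0$ and finitely many members of $\W_C$ covering the marked points. Then (T1) is clear. To check (T2), suppose that $C\not\subseteq T_{C'}\cup W$, and let $y$ be the point of $C\setminus T_{C'}$ marked above. If $y\notin W$, then $y\in T_C\setminus(T_{C'}\cup W)$. If $y\in W$, then a point of $C\setminus(T_{C'}\cup W)$ was marked. In both cases $T_C\not\subseteq T_{C'}\cup W$.

\medskip
{\em Step 3.\/} Pick $z_C\in T_C$. Choose a model $M_C$ such that $z_C,\rho_C\in M_C$ and $M_{C'}\subseteq M_C$ for all $C'\in\mathcal P(C)$. Enumerate $\Nb\cap M_C$ by $\N$. This completes the recursion.

\begin{claim}\label{cl:limit}
Let $C_0\supsetneq C_1\supsetneq\cdots$ be members of $\C$. For each $n$, let $E_n$ be the $\rho_{C_n}$-closure of a finite union of members of $\W_{C_n}$. If $z_{C_m}\in E_n$ whenever $m\ge n$, then $\bigcap_nE_n\ne\emptyset$.
\end{claim}

\begin{proof}
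The models $M_{C_n}$ increase, so their union $M$ is a model. It contains all the points $z_m=z_{C_m}$. Let $U\in\Nb\cap M$. Since $U$ appears in the enumeration attached to some $C_j$, and $n(C_n)\ge n$, we have $V_{C_n}\subseteq U$ for large $n$. For such $n$, by \eqref{eq:closure}, the set $E_n$ is a finite union of $U$-small sets, and it contains almost all $z_m$.

As $\Nb\cap M$ is countable, a diagonal argument yields an $M$-Cauchy subsequence $(z_{m_l})$. By Lemma \ref{lem:complete}, it has an $M$-limit $g\in G$. Fix $n$. The uniform pseudometric $\rho_{C_n}$ belongs to $M$, so its uniform continuity is witnessed by members of $\Nb\cap M$. Hence $\rho_{C_n}(z_{m_l},g)\to0$. Since $E_n$ is $\rho_{C_n}$-closed, $g\in E_n$.
\end{proof}

\begin{claim}
The family $\B=\{T_C\cup W:C\in\C,\ W\in\W_C\}$ is a countably compact base of cozero-sets.
\end{claim}

\begin{proof}
The set $T_C\cup W$ is $\rho_C$-open, hence a cozero-set, and it lies in $C$. Since $\W_C$ covers $C$ and $\C$ is a base, $\B$ is a base.

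Let $B_n=T_{C_n}\cup W_n$, where $W_n\in\W_{C_n}$, be a decreasing sequence. We have $T_{C_{n+1}}\subseteq B_n\subseteq C_n$, so $C_{n+1}\subseteq C_n$ by (T1). If $C_n=C$ for all large $n$, then $\emptyset\ne T_C\subseteq\bigcap_nB_n$.

Otherwise we may pass to a subsequence and assume that the sets $C_n$ strictly decrease. Let $E_n$ be the $\rho_{C_n}$-closure of $B_n$. Claim \ref{cl:limit} gives a point $g\in\bigcap_nE_n$, and $g\in\bigcap_nC_n$ by \eqref{eq:closure}. Fix $n$, and let $W_n\in\W_{C_n,k}$. Take $m>n$ with $n(C_m)\ge k$. Since $T_{C_m}\subseteq B_n$, property (T2) gives $C_m\subseteq B_n$. Thus $g\in B_n$.
\end{proof}

\begin{claim}
Let $Z_C$ be the $\rho_C$-closure of $T_C$. Then $\{Z_C:C\in\C\}$ is a countably compact pseudobase of zero-sets.
\end{claim}

\begin{proof}
Each $Z_C$ is a zero-set with $T_C\subseteq Z_C\subseteq C$, so these sets form a pseudobase. If the sets $Z_{C_n}$ decrease, then the sets $C_n$ decrease by (T1). If they are eventually constant, there is nothing to prove. Otherwise apply Claim \ref{cl:limit}, with $E_n=Z_{C_n}$, to a strictly decreasing subsequence.
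\end{proof}

This finishes the proof of Theorem \ref{thm:OIF}. \qed

\section{Recognizing OIF groups: Proofs of Theorems \ref{thm:classes}, \ref{thm:char} and \ref{thm:stable}}\label{sec:OIF}

Recall that a metrizable group is Raikov complete if and only if it is \v{C}ech-complete; see \cite[Section 4.3]{AT}.

Let $G$ be a subgroup of a product $\prod_{i\in I}H_i$ of metrizable groups. Suppose that a model $M$ contains this representation of $G$, and put $J=I\cap M$. Each member of $\Nb\cap M$ includes a basic neighbourhood which belongs to $M$, and the latter depends on finitely many coordinates from $J$. Also, for $i\in J$, the model $M$ includes a countable base at the identity of $H_i$. Therefore,
\begin{equation}\label{eq:filter}
\Nb\cap M\ \text{ and }\ \{G\cap\pi_J^{-1}(W):W\in\Nb(H_J)\}\ \text{ generate the same filter on $G$.}
\end{equation}
So a sequence is $M$-Cauchy exactly when its projection to $H_J$ is Cauchy, and $g$ is its $M$-limit exactly when the projection converges to $\pi_J(g)$. In particular, $M$ is complete if $\pi_J(G)$ is Raikov complete.

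If all $H_i$ are second countable, then $\pi_J(G\cap M)$ is dense in $\pi_J(G)$ by elementarity. Hence, in this case,
\begin{equation}\label{eq:polish}
M\text{ is complete if and only if }\pi_J(G)\text{ is Polish.}
\end{equation}

\medskip\noindent
{\bf Proof of Theorem \ref{thm:char}:}
(a) The sets $I\cap M$, for models $M$ as above, include a club. So necessity follows from Lemma \ref{lem:complete} and \eqref{eq:polish}. Conversely, a club which belongs to $M$ contains $I\cap M$. So sufficiency follows from \eqref{eq:polish} and Lemma \ref{lem:converse}.

(b) Sufficiency follows from Lemma \ref{lem:converse} and the remarks above. Now let $G$ be Choquet, and regard it as a dense subgroup of $\prod_{i\in I}\varrho H_i$. Let $y$ be a point of this product and let $A\subseteq I$ be countable. Take a model $M$ containing $y$, $A$ and the representation of $G$, and put $J=I\cap M\supseteq A$. By density and elementarity, $\pi_J(y)$ is the limit of a sequence from $\pi_J(G\cap M)$. By Lemma \ref{lem:complete}, there is $g\in G$ with $\pi_J(g)=\pi_J(y)$. We have shown that $\pi_A(G)=\prod_{i\in A}\varrho H_i$. Taking $A=\{i\}$, we get $H_i=\varrho H_i$. \qed

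\begin{lemma}\label{lem:criterion}
Let $\kappa\ge\chi(G)$, and let $U_\alpha\in\Nb$ for $\alpha<\kappa$. If each member of $\Nb$ is contained in $U_\alpha$ for only finitely many $\alpha$, then $G$ is OIF.
\end{lemma}

\begin{proof}
Take a base $\{V_\alpha:\alpha<\kappa\}\subseteq\Nb$ at $e$. The sets $U_\alpha\cap V_\alpha$ form the required base.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{thm:stable}:}
The group $G\times(\Z/2\Z)^\kappa$ has character at most $\kappa$. Lemma \ref{lem:criterion} applies to its neighbourhoods $G\times\{x:x(\alpha)=0\}$, $\alpha<\kappa$, so this group is OIF. It is Choquet if and only if $G$ is. It remains to use Theorem \ref{thm:OIF}. \qed

\begin{lemma}\label{lem:chain}
Suppose that for every model $M$ and every $O\in\Nb$,
\begin{equation}\label{eq:nearly}
\text{there is }V\in\Nb\cap M\text{ such that }V\subseteq OW\text{ for all }W\in\Nb\cap M.
\end{equation}
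Then $G$ is OIF.
\end{lemma}

\begin{proof}
If $G$ is discrete, use the base $\{\{e\}\}$. If $G$ is first countable and not discrete, use a decreasing countable base at $e$. So let $\kappa=\chi(G)$ be uncountable.

We construct an increasing chain of elementary submodels $N_\alpha$ of $H(\theta)$, $\alpha<\kappa$, with $G\in N_0$ and $|N_\alpha|\le|\alpha|+\aleph_0$. Since $\Nb\cap N_\alpha$ is not a base at $e$, there is $U_\alpha\in\Nb$ such that $U_\alpha^2$ includes no member of $\Nb\cap N_\alpha$. We put $U_\alpha$ into $N_{\alpha+1}$.

Suppose that some $O\in\Nb$ is contained in $U_{\alpha_n}$ for all $n$, where $\alpha_0<\alpha_1<\cdots$. The union of the $N_{\alpha_n}$ is an elementary submodel containing every $U_{\alpha_n}$. So it includes a model $M$ which also contains every $U_{\alpha_n}$. Take $V$ as in \eqref{eq:nearly}, and $n$ with $V\in N_{\alpha_n}$. Then $V\subseteq OU_{\alpha_n}\subseteq U_{\alpha_n}^2$, which contradicts the choice of $U_{\alpha_n}$. Now Lemma \ref{lem:criterion} applies.
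\end{proof}

\begin{lemma}\label{lem:two}
Every $\omega$-narrow Choquet group and every feathered group is OIF.
\end{lemma}

\begin{proof}
Let $M$ be a model and $O\in\Nb$. We verify \eqref{eq:nearly}.

First let $G$ be $\omega$-narrow and Choquet. By Guran's theorem and elementarity, $M$ contains a representation of $G$ as a subgroup of a product of second countable groups. The group $P=\pi_J(G)$, where $J=I\cap M$, is Polish by Lemma \ref{lem:complete} and \eqref{eq:polish}. Take $O_1\in\Nb$ with $O_1^{-1}O_1\subseteq O$. Countably many translates of $\pi_J(O_1)$ cover $P$. By the Baire theorem, $\Cl_P\pi_J(O_1)$ has non-empty interior, so $\Cl_P\pi_J(O)$ is a neighbourhood of the identity. By \eqref{eq:filter}, it includes $\pi_J(V)$ for some $V\in\Nb\cap M$.

Let $W\in\Nb\cap M$. Again by \eqref{eq:filter}, $W$ includes $G\cap\pi_J^{-1}(W')$ for some $W'\in\Nb(P)$. Since $\pi_J(V)\subseteq\pi_J(O)W'$, we get $V\subseteq OW$.

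Now let $G$ be feathered. By elementarity, $M$ contains a compact set $K\ni e$ and all members of some countable base of open neighbourhoods of $K$. Put
$$
K_M=\bigcap(\Nb\cap M)=\bigcap\{\Cl U:U\in\Nb\cap M\}.
$$
The set $OK_M$ is open and includes $K_M$. As $K$ is compact, $K\cap\Cl U\subseteq OK_M$ for some $U\in\Nb\cap M$. The open set $OK_M\cup(G\setminus\Cl U)$ includes $K$, so it includes some $U'\in\Nb\cap M$. Then $V=U\cap U'$ satisfies $V\subseteq OK_M\subseteq OW$ for all $W\in\Nb\cap M$.
\end{proof}

\begin{lemma}\label{lem:closure}
Products of OIF groups are OIF, and so are dense subgroups of OIF groups.
\end{lemma}

\begin{proof}
Let $\U_i$ witness that $G_i$ is OIF. Consider the sets $\prod_iU_i$, where $U_i\in\U_i$ for finitely many $i$ and $U_i=G_i$ for the others. They form a base at the identity of $\prod_iG_i$, and each basic neighbourhood is contained in only finitely many of them.

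Let $D$ be a dense subgroup of $G$, and let $\U$ witness that $G$ is OIF. For $U\in\U$ choose $U'\in\Nb(G)$ with $\Cl U'\subseteq U$. The sets $U'\cap D$ form a base at the identity of $D$. If $O\in\Nb(G)$ and $O\cap D\subseteq U'$, then $O\subseteq U$, and this holds for only finitely many $U$.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{thm:classes}:}
If $G$ is Choquet, then so is the product, and hence so is each factor. The factors are OIF by Lemma \ref{lem:two}, and $G$ is OIF by Lemma \ref{lem:closure}. Each of the conditions (i)--(v) implies that $G$ is Choquet, so the last statement follows from Theorem \ref{thm:OIF}. \qed

\section{Two counterexamples: Proof of Theorem \ref{thm:examples}}\label{sec:examples}

Let $\lambda=\cont^+$. The group $H$ will be $\Z^\lambda$ with a topology determined by an ideal on $\lambda$. We construct the ideal first.

\begin{lemma}\label{lem:ideal}
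There is an ideal $\I$ of countable subsets of $\lambda$, containing all finite sets, with the following property. Let $X\subseteq\lambda$ be unbounded. For each $\alpha\in X$, let $F_\alpha\in\I$ lie strictly between $\alpha$ and the next element of $X$. Then there is a countable set $Y\subseteq X$ such that $Y\notin\I$ and $\bigcup_{\alpha\in Y}F_\alpha\in\I$.
\end{lemma}

\begin{proof}
Fix injections $e_\beta:\beta\to\cont$ for $\beta<\lambda$. For a countable $T\subseteq\cont$, put $\beta[T]=\{\xi<\beta:e_\beta(\xi)\in T\}$. A {\em type\/} is a pair $t=(T,(o_n)_{n\in\N})$, where $T\subseteq\cont$ is countable and $o_n<\omega_1$. There are $\cont$ types. A {\em ladder\/} is a set $Y=\{\alpha_0<\alpha_1<\cdots\}\subseteq\lambda$ of order type $\omega$. We say that $Y$ {\em has type $t$\/} if, for every $n$,
\begin{equation}\label{eq:type}
\alpha_n\in\alpha_{n+1}[T],\qquad \alpha_n[T]\text{ has order type }o_n,\qquad \xi[T]=\alpha_n[T]\cap\xi\ \text{ for all }\xi\in\alpha_n[T].
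\end{equation}
In this case let $P_t(Y)=\bigcup_n\alpha_n[T]$. Then $P_t(Y)\cap\xi=\xi[T]$ for every $\xi\in P_t(Y)$, and $\alpha_n$ is the element of $P_t(Y)$ in position $o_n$. This has the following consequence.
\begin{itemize}
\item[$(*)$] If $Y\ne Y'$ are ladders of type $t$ with the same supremum $\delta$, then $P_t(Y)\cap P_t(Y')$ is bounded in $\delta$.
\end{itemize}
Indeed, otherwise the two sets would agree below arbitrarily large $\xi<\delta$. They would then be equal, giving $Y=Y'$.

Split the set of ordinals of countable cofinality below $\lambda$ into pairwise disjoint stationary sets $E_t$, one for each type. Call a ladder {\em selected\/} if it has a type $t$ such that its supremum lies in $E_t$. Let $\I$ consist of the countable sets which have finite intersection with every selected ladder.

Let $X$ and the sets $F_\alpha$ be given. For each $\delta<\lambda$ of countable cofinality with $\sup(X\cap\delta)=\delta$, choose a ladder $Y^\delta=\{\alpha_n:n\in\N\}\subseteq X$ with supremum $\delta$. Take a countable elementary submodel $Q$ containing $Y^\delta$, $(F_\alpha)_{\alpha\in X}$ and $(e_\beta)_{\beta<\lambda}$, and let $T=Q\cap\cont$. Then $\beta[T]=Q\cap\beta$ for all $\beta\in Q\cap\lambda$. Hence $Y^\delta$ has a type $t(\delta)$ with first component $T$, and
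\begin{equation}\label{eq:inside}
F_{\alpha_n}\subseteq\alpha_{n+1}[T]\quad\text{for every }n.
\end{equation}
There are a type $t$ and a stationary set $D$ such that $t(\delta)=t$ for all $\delta\in D$.

Call a finite sequence {\em popular\/} if it is an initial segment of $Y^\delta$ for stationarily many $\delta\in D$. The empty sequence is popular. By Fodor's lemma, for every popular $s$ and every $\beta<\lambda$ there is a popular proper extension $\varphi(s,\beta)$ of $s$ whose last term exceeds $\beta$. The ordinals closed under $\varphi$ form a closed unbounded set, so one of them, say $\delta$, lies in $E_t$.

Iterating $\varphi$ below $\delta$, we obtain a ladder $Y\subseteq X$ with supremum $\delta$ all of whose finite initial segments are popular. Conditions \eqref{eq:type} and \eqref{eq:inside} involve only finite initial segments, so $Y$ satisfies them for the type $t$. Thus $Y$ is selected, and so $Y\notin\I$. Moreover, the set $F=\bigcup_{\alpha\in Y}F_\alpha$ is contained in $P_t(Y)\subseteq\delta$ and is disjoint from $Y$.

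To see that $F\in\I$, let $Y'\ne Y$ be a selected ladder with supremum $\delta'$. If $\delta'>\delta$, then $Y'\cap\delta$ is finite. If $\delta'<\delta$, then $F\cap\delta'$ is covered by finitely many of the sets $F_\alpha\in\I$. If $\delta'=\delta$, then $Y'$ has type $t$, so $F\cap Y'$ is bounded in $\delta$ by $(*)$. In each case $F\cap Y'$ is finite.
\end{proof}

Fix such an ideal. For a countable $S\subseteq\lambda$, a subset $F\in\I$ of $S$ and an integer $k\ge1$, let
$$
N(S,F,k)=\{x\in\Z^\lambda:\ x(\alpha)\in2^k\Z\text{ for }\alpha\in S,\ \ x(\alpha)=0\text{ for }\alpha\in F\}.
$$
These subgroups form a filter base with trivial intersection. Let $H$ be $\Z^\lambda$ with the group topology having them as a base at zero. This topology is finer than the complete product topology, and has a base of subgroups which are closed in the product topology. Hence $H$ is Raikov complete.

We call the cosets of the subgroups $N(S,F,k)$ {\em cells}. They form a clopen base of $H$, and there are $\lambda$ of them. A cell $p$ is a product $\prod_{\alpha<\lambda}p(\alpha)$. Its factor $p(\alpha)$ is a singleton for $\alpha\in F$, a residue class modulo $2^k$ for $\alpha\in S\setminus F$, and $\Z$ for all other $\alpha$. So $p$ determines the sets $S=S(p)$ and $F=F(p)$, and both sets grow when we pass to a smaller cell. We say that $\alpha$ is {\em pending\/} in $p$ if $\alpha\in S(p)\setminus F(p)$.

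Given a cell and a finite subset of $\lambda$, there is a subcell $q$ such that $F(q)$ includes this finite set. Also,
\begin{equation}\label{eq:closed}
\text{if the cells $p_n$ decrease and }\ \bigcup_nS(p_n)=\bigcup_nF(p_n),\ \text{ then }\ \bigcap_np_n\ne\emptyset,
\end{equation}
since in each coordinate the factors either stay equal to $\Z$ or become a fixed singleton.

The next lemma says that countably many states of memory are not enough to guarantee a non-empty intersection.

\begin{lemma}\label{lem:memory}
Let $\Sigma$ be a countable set and $i_0\in\Sigma$. Suppose that to each $i\in\Sigma$ and each cell $q$ there correspond a cell $\tau_i(q)\subseteq q$ and an element $\mu_i(q)\in\Sigma$. Then there are cells $q_n$ and elements $i_n\in\Sigma$ such that
$$
q_{n+1}\subseteq\tau_{i_n}(q_n),\qquad i_{n+1}=\mu_{i_n}(q_n),\qquad\bigcap_nq_n=\emptyset.
$$
\end{lemma}

\begin{proof}
The main step is to find one coordinate which can be kept pending forever.

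\begin{claim}\label{cl:pending}
There is $\alpha<\lambda$ with the following property: for every $i\in\Sigma$ and every cell $p$ in which $\alpha$ is pending, there is a cell $q\subseteq p$ such that $\alpha$ is pending in $\tau_i(q)$.
\end{claim}

\begin{proof}
Suppose not. Then for each $\alpha$ there are $j_\alpha\in\Sigma$ and a coset $p_\alpha$ of some $N(S_\alpha,F_\alpha,k_\alpha)$ such that $\alpha\in S_\alpha\setminus F_\alpha$ and
\begin{equation}\label{eq:killed}
\alpha\in F(\tau_{j_\alpha}(q))\quad\text{for every cell }q\subseteq p_\alpha.
\end{equation}
If $\alpha$ has cofinality $\omega_1$, then $S_\alpha\cap\alpha$ is bounded in $\alpha$. By Fodor's lemma and the equality $\cont^{\aleph_0}=\cont$, there is a stationary set $X$ on which the following data do not depend on $\alpha$:
$$
j_\alpha=j,\qquad k_\alpha=k,\qquad S_\alpha\cap\alpha=R,\qquad (p_\alpha(\xi))_{\xi\in R}.
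$$
In particular, $F_\alpha\cap\alpha$ is a fixed set $F^*\in\I$. Passing to an unbounded subset of $X$, we may assume that $S_\alpha\subseteq\beta$ whenever $\alpha<\beta$ are in $X$. Then $S_\alpha\cap S_\beta=R$ for such $\alpha$ and $\beta$.

Apply Lemma \ref{lem:ideal} to the sets $F_\alpha\setminus F^*$, $\alpha\in X$. We get a countable $Y\subseteq X$ with $Y\notin\I$ and $F=\bigcup_{\alpha\in Y}F_\alpha\in\I$. The cells $p_\alpha$, $\alpha\in Y$, agree on $R$ and otherwise restrict disjoint sets of coordinates. So their intersection $q$ is a coset of $N(\bigcup_{\alpha\in Y}S_\alpha,F,k)$, that is, a cell. By \eqref{eq:killed}, $Y\subseteq F(\tau_j(q))\in\I$, a contradiction.
\end{proof}

Fix $\alpha$ as in Claim \ref{cl:pending}, and enumerate $\Z=\{z_n:n\in\N\}$. Let $p_0$ be a cell in which $\alpha$ is pending. Suppose that $i_n$ and $p_n$ are defined and that $\alpha$ is pending in $p_n$. Doubling the modulus, we find a cell $p_n'\subseteq p_n$ in which $\alpha$ is pending and $z_n\notin p_n'(\alpha)$. Choose $q_n\subseteq p_n'$ so that $\alpha$ is pending in $p_{n+1}=\tau_{i_n}(q_n)$, and put $i_{n+1}=\mu_{i_n}(q_n)$. Since $\bigcap_nq_n(\alpha)=\emptyset$, the cells $q_n$ have no common point.
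\end{proof}

\noindent
{\bf Proof of Theorem \ref{thm:examples}:}
(a) Let \Ne\ play cells $p_n$, and fix an enumeration of each set $S(p_n)$. She can arrange that $F(p_n)$ contains the first $n$ elements of $S(p_m)$ for every $m<n$. Then she wins by \eqref{eq:closed}. So $H$ is Choquet.

Now consider any Markov strategy for her. Let $\Sigma=\N$, $i_0=0$ and $\mu_n(q)=n+1$. Let $\tau_n(q)$ be a cell inside her reply to $q$ in round $n$. The cells $q_n$ from Lemma \ref{lem:memory} are legal moves for \Em, and they defeat the strategy. By Proposition \ref{prop:trivial}(ii), $H$ has none of the twelve properties.

\medskip
(b) Let $L=\Lambda^{\N}$, where $\Lambda$ is a discrete abelian group of size $\lambda$. For a finite sequence $s$ in $\Lambda$, let $[s]$ be the set of points of $L$ extending $s$. List the cells as $\{c_a:a\in\Lambda\}$.

By recursion on the length $|s|\ge1$, choose a cell $p_s\subseteq c_a$, where $a$ is the last term of $s$, and an enumeration of $S(p_s)$. We require that $F(p_s)$ contain the first $|s|$ elements of $S(p_t)$ for every non-empty proper initial segment $t$ of $s$. The clopen sets $p_s\times[s]$ form a pseudobase of $H\times L$, because $c_a\times[s]$ includes $p_{s^\frown a}\times[s^\frown a]$.

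Let $p_{s_n}\times[s_n]$ be a decreasing sequence. Then $s_{n+1}$ extends $s_n$. If the sequence is not eventually constant, then $|s_n|\to\infty$, and \eqref{eq:closed} applies to the cells $p_{s_n}$. In either case the intersection is non-empty. So the pseudobase is countably compact.

Finally, let $(\B_n)$ be any sequence of bases of $H\times L$. Put $L_m=\{y\in L:y(l)=0\text{ for }l<m\}$, $\Sigma=\N\times\N$ and $i_0=(0,0)$. Given $i=(n,m)$ and a cell $q$, choose $B_i(q)\in\B_n$ which lies in $q\times L_m$ and meets $H\times\{0\}$. Then choose a cell $\tau_i(q)$ and an integer $m'$ with $\tau_i(q)\times L_{m'}\subseteq B_i(q)$, and put $\mu_i(q)=(n+1,m')$.

Take $q_n$ and $i_n=(n,m_n)$ from Lemma \ref{lem:memory}, and let $B_n=B_{i_n}(q_n)\in\B_n$. Then
$$
\Cl B_{n+1}\subseteq q_{n+1}\times L_{m_{n+1}}\subseteq\tau_{i_n}(q_n)\times L_{m_{n+1}}\subseteq B_n.
$$
So the open sets $B_n$ are nested, while $\bigcap_nB_n\subseteq\bigl(\bigcap_nq_n\bigr)\times L=\emptyset$. Hence $H\times L$ is not Telg\'arsky complete. \qed

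\section{Open questions}\label{sec:questions}

Theorem \ref{thm:examples} separates the three Telg\'arsky properties from the other nine. For groups which are not OIF, our results do not decide whether there are further distinctions inside these two blocks.

\begin{question}
Is every Todd complete topological group Oxtoby complete?
\end{question}

\begin{question}
Does every Telg\'arsky complete topological group have a countably compact base?
\end{question}

It would also be interesting to know how far Lemma \ref{lem:two} extends.

\begin{question}
Is every Choquet group of countable tightness OIF?
\end{question}

\end{document}
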